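\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage{algorithm,algorithmic}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\E}{\mathbf{E}}
\newcommand{\PPSZ}{\mathrm{PPSZ}}

\title{PPSZ One Assignment at a Time -- A Short Proof that Unique-SAT Bounds Hold in General}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Hertli~\cite{hertli} showed that the bound of Paturi, Pudl\'ak, Saks, and Zane for Unique $k$-SAT extends to formulas with any number of satisfying assignments. This gives running times $O(1.30704^n)$ for $3$-SAT and $O(1.46899^n)$ for $4$-SAT. Scheder and Steinberger~\cite{ss} later simplified his analysis. We give a simpler proof still. We fix one satisfying assignment and compare the probability that PPSZ returns it with the probability that an \emph{ideal} algorithm with perfect inference returns it. The comparison is a short induction whose only analytic ingredient is $2^{-z}\geq 1-z\ln 2$. It applies to PPSZ with or without Hertli's modification.
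\end{abstract}

\section{Introduction}
The PPSZ algorithm~\cite{ppsz} looks for a satisfying assignment of a $k$-CNF formula by setting its $n$ variables in random order. A variable whose value follows from a few clauses receives that value, and any other variable is guessed with a fair coin. If the satisfying assignment is unique, then each variable is guessed with probability at most about
\[S_k:=\int_0^1\frac{t^{1/(k-1)}-t}{1-t}\,dt,\]
and a success probability of about $2^{-S_kn}$ follows at once. With several satisfying assignments this argument breaks down, since a variable that can still take both values can never be inferred. The analysis in~\cite{ppsz} overcomes this only for $k\geq5$. For $k=3,4$, weaker bounds were obtained by combining PPSZ with Sch\"oning's random walk~\cite{schoning,it,hms}, until Hertli~\cite{hertli} closed the gap in 2011.

Hertli's proof treats a modified algorithm. It tracks a cost that is averaged over a distribution on the satisfying assignments, and this distribution changes at every step. The simplest proof we know of is due to Scheder and Steinberger~\cite{ss} (see also~\cite{csp}) and covers the unmodified algorithm. It passes to an auxiliary distribution on pairs of an order and an assignment, and bounds the Kullback--Leibler divergence that this incurs. The order is then no longer uniform, so a coupling argument is needed to compare its conditional distribution with the uniform one. That comparison is applied at the random moment when the value of a variable becomes determined.

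The bounds themselves have since been improved slightly~\cite{better,jc}, and in October 2026 two preprints announced subexponential algorithms for $3$-SAT based on other methods (see~\cite{maj} for an account). We use none of these results.

\subsection{Our Contribution}
We give a new proof of Hertli's two theorems.

\begin{theorem}\label{thm:3}
$3$-SAT can be decided with one-sided error in randomized time $O(1.30704^n)$.
\end{theorem}

\begin{theorem}\label{thm:4}
$4$-SAT can be decided with one-sided error in randomized time $O(1.46899^n)$.
\end{theorem}

Write $\PPSZ(F,s)$ for the algorithm that draws its inferences from at most $s$ clauses. The \emph{ideal algorithm} $\PPSZ(F,\infty)$ is inefficient, but it never fails on a satisfiable formula. Both theorems follow from a statement about a single assignment.

\begin{theorem}\label{thm:main}
For every $k\geq3$ and $\epsilon>0$ there is an integer $s$ such that for every $(\leq k)$-CNF formula $F$ on $n$ variables and every satisfying assignment $\alpha$ of $F$,
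\[\Pr[\PPSZ(F,s)=\alpha]\;\geq\;2^{-(S_k+\epsilon)n}\,\Pr[\PPSZ(F,\infty)=\alpha].\]
Summing over $\alpha$, if $F$ is satisfiable then $\PPSZ(F,s)$ succeeds with probability at least $2^{-(S_k+\epsilon)n}$.
\end{theorem}

The proof balances one loss against one gain. Compared with the unique case, each variable that can still take both values causes a loss of at most $(1-S_k)\ln2<0.43$ in the induction step. On the other hand, setting variables according to $\alpha$ makes the ideal algorithm more likely to return $\alpha$. This gain is exactly $1$ per such variable, and PPSZ keeps at least half of it. Throughout, $\alpha$ is fixed and the order is uniform, so there is no change of measure, divergence estimate or stopping time.

Several ingredients come from earlier work. The use of frozen variables is from~\cite{hms}. Induction with a cost of at most about $S_k$ per variable is Hertli's idea, and the facts in Observation~\ref{obs:rec} and Lemmas~\ref{lem:mono} and~\ref{lem:gain} have counterparts in~\cite{hertli}. The ideal algorithm also appears in~\cite{ss}. What we add is the comparison for a single assignment, and the splitting of the induction step into the two sums in~\eqref{eq:split}, each of which has an immediate bound.

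Section~\ref{sec:ppsz} describes the algorithm and its basic properties, and Section~\ref{sec:analysis} contains the induction. To keep the paper self-contained, we also prove the classical estimate behind the unique case, on which~\cite{hertli} and~\cite{ss} rely as well.

\subsection{Notation}
A \emph{$(\leq k)$-CNF formula} $F$ over a set $V$ of $n$ variables is a set of clauses with at most $k$ literals each. Not every variable of $V$ needs to occur in a clause. \emph{Setting} a variable deletes the clauses that become satisfied, deletes the literals that become false, and removes the variable from $V$. We abbreviate $U\setminus\{y\}$ to $U-y$. Random orders are always uniform.

\section{The PPSZ Algorithm}\label{sec:ppsz}
We use the inference rule of~\cite{hertli}, where it is attributed to Scheder.

\begin{definition}
A variable $x$ is \emph{$s$-implied} in $F$ if there is a set of at most $s$ clauses of $F$ whose satisfying assignments all give $x$ the same value. A variable of a satisfiable formula is \emph{frozen} if it is $\infty$-implied, that is, if it takes only one value in the satisfying assignments of the whole formula.
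\end{definition}

\begin{algorithm}[ht]
\caption{$\PPSZ(F,s)$}
\begin{algorithmic}
\FOR{each variable $x$, in random order}
\IF{$x$ is $s$-implied in the current formula}
\STATE set $x$ to an implied value
\ELSE
\STATE set $x$ by a fair coin \quad ($x$ is \emph{guessed})
\ENDIF
\ENDFOR
\RETURN the resulting assignment
\end{algorithmic}
\end{algorithm}

For constant $k$ and $s$, a run takes polynomial time. For $s=\infty$ only non-frozen variables are guessed, so every step preserves satisfiability.

From now on, fix a $(\leq k)$-CNF formula $F$ and a satisfying assignment $\alpha$. For $U\subseteq V$, let $F_U$ be the formula obtained by setting all variables outside $U$ according to $\alpha$. For an order $\pi$ of $U$, let $U_{\pi,x}$ consist of $x$ and the variables after it.

\begin{definition}
For $x\in U$, let $\gamma(x,U)$ be $0$ if $x$ is $s$-implied in $F_U$ and $1$ otherwise. Let $\lambda(x,U)$ be $0$ if $x$ is frozen in $F_U$ and $1$ otherwise. With $\pi$ a random order of $U$, put
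\[P(U):=\E_\pi\, 2^{-\sum_{x\in U}\gamma(x,U_{\pi,x})},\qquad
R(U):=\E_\pi\, 2^{-\sum_{x\in U}\lambda(x,U_{\pi,x})},\]
\[g(x,U):=\E_\pi\,\gamma(x,U_{\pi,x}).\]
\end{definition}

Consider a run on $F_U$ that has agreed with $\alpha$ up to the turn of $x$. The current formula is $F_{U_{\pi,x}}$. An implied value of $x$ agrees with $\alpha$, and a guessed one does so with probability $1/2$. Hence $P(U)$ is the probability that $\PPSZ(F_U,s)$ returns $\alpha|_U$, and $R(U)$ is the same probability for the ideal algorithm. The number $g(x,U)$ is the probability that $x$ is guessed if all coins follow $\alpha$.

The following is the classical estimate. Its proof is in Section~\ref{sec:remaining}.

\begin{theorem}[\cite{ppsz,hms}]\label{thm:frozen}
For every $\epsilon>0$ there is an integer $s$, depending only on $k$ and $\epsilon$, such that $g(x,U)\leq S_k+\epsilon$ whenever $x$ is frozen in $F_U$.
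\end{theorem}

The constants $S_k$ increase with $k$ and are less than $1$. The first two are
\[S_3=2\ln2-1=0.38629\ldots,\qquad S_4=\tfrac32\ln3+\tfrac{\pi}{2\sqrt3}-2=0.55481\ldots,\]
and they satisfy $2^{S_3}<1.30704$ and $2^{S_4}<1.46899$.

Conditioning on the first variable of $\pi$ gives three recursions.

\begin{observation}\label{obs:rec}
We have $P(\emptyset)=R(\emptyset)=1$. If $|U|=m\geq1$ and $x\in U$, then
\begin{align}
m\,P(U)&=\sum_{y\in U}2^{-\gamma(y,U)}P(U-y),\label{eq:P}\\
m\,R(U)&=\sum_{y\in U}2^{-\lambda(y,U)}R(U-y),\label{eq:R}\\
m\,g(x,U)&=\gamma(x,U)+\sum_{y\in U-x}g(x,U-y).\label{eq:g}
\end{align}
\end{observation}

We also need that setting a variable in advance can only help.

\begin{lemma}\label{lem:mono}
Let $y\in U$. Then $g(x,U-y)\leq g(x,U)$ for all $x\in U-y$, and $R(U-y)\geq R(U)$. If $y$ is frozen in $F_U$, then $R(U-y)=R(U)$.
\end{lemma}
\begin{proof}
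Clauses that imply the value of $x$ still do so after $y\neq x$ is set. Hence
\begin{equation}\label{eq:mono}
\gamma(x,W-y)\leq\gamma(x,W)\quad\text{and}\quad\lambda(x,W-y)\leq\lambda(x,W)
\end{equation}
for all $W\ni x$. Deleting $y$ from a random order of $U$ leaves a random order of $U-y$ and turns $U_{\pi,x}$ into $U_{\pi,x}-y$. So both inequalities follow from the definitions.

If $y$ is frozen in $F_U$, it is frozen in every $F_W$ with $y\in W\subseteq U$. Then $\lambda(y,W)=0$. Moreover, setting $y$ loses no satisfying assignment of $F_W$, so $\lambda(x,W-y)=\lambda(x,W)$. Thus deleting $y$ does not change the exponent in the definition of $R$.
\end{proof}

\section{Analysis using the Ideal Algorithm}\label{sec:analysis}
Fix $S\in[0.28,1]$ and $s$ such that $g(x,U)\leq S$ whenever $x$ is frozen in $F_U$. By Theorem~\ref{thm:frozen}, every $S\in(S_k,1]$ is possible, with $s$ independent of $F$ and $\alpha$. The lower bound on $S$ ensures that
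\begin{equation}\label{eq:S}
(1-S)\ln2\leq\tfrac12.
\end{equation}
Our cost is the expected number of guesses, with the share of each variable capped at $S$.

\begin{definition}
For $x\in U$ let $c(x,U):=\min\{S,\,g(x,U)\}$, and let $c(U):=\sum_{x\in U}c(x,U)$.
\end{definition}

\begin{theorem}\label{thm:compare}
$P(U)\geq2^{-c(U)}R(U)$ for every $U\subseteq V$.
\end{theorem}

Since $c(V)\leq Sn$, the case $U=V$ gives Theorem~\ref{thm:main}. For Theorems~\ref{thm:3} and~\ref{thm:4}, take $S>S_k$ with $2^S<1.30704$ or $2^S<1.46899$, respectively. Run PPSZ $\lceil2^{Sn}\rceil$ times and accept if some output satisfies $F$. An unsatisfiable formula is never accepted, and a satisfiable one is accepted with probability at least $1-1/e$. The strict inequalities absorb the polynomial cost of a run.

It remains to prove Theorem~\ref{thm:compare}. Let $|U|=m\geq1$, and let $\ell$ be the number of non-frozen variables of $F_U$. The first lemma computes the gain.

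\begin{lemma}\label{lem:gain}
$\sum_{y\in U}\bigl(R(U-y)-R(U)\bigr)=\ell\,R(U)$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:mono}, each of the $m-\ell$ frozen variables contributes $0$ to this sum and $R(U)$ to the sum in~\eqref{eq:R}. The rest of~\eqref{eq:R} then says that the $\ell$ values $R(U-y)$ with $y$ non-frozen add up to $2\ell\,R(U)$.
\end{proof}

The second lemma bounds the loss. Its short proof follows in Section~\ref{sec:remaining}.

\begin{lemma}\label{lem:loss}
The numbers $d_y:=\gamma(y,U)+c(U-y)-c(U)$, for $y\in U$, satisfy
\[d_y\leq1\qquad\text{and}\qquad\sum_{y\in U}d_y\leq(1-S)\,\ell.\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
We use induction on $m=|U|$. For $m=0$ both sides are $1$. For $m\geq1$, recursion~\eqref{eq:P} and the induction hypothesis give
\begin{align}
m\,2^{c(U)}P(U)&\geq\sum_{y\in U}2^{-d_y}R(U-y)\notag\\
&=R(U)\sum_{y\in U}2^{-d_y}+\sum_{y\in U}2^{-d_y}\bigl(R(U-y)-R(U)\bigr).\label{eq:split}
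\end{align}
In the first sum we use $2^{-d_y}\geq1-d_y\ln2$. In the second we use $2^{-d_y}\geq\frac12$, which is allowed because the differences are nonnegative by Lemma~\ref{lem:mono}. Lemmas~\ref{lem:gain} and~\ref{lem:loss} and inequality~\eqref{eq:S} now yield
\[m\,2^{c(U)}P(U)\geq R(U)\bigl(m-(1-S)\,\ell\ln2\bigr)+\tfrac12\,\ell\,R(U)\geq m\,R(U).\qedhere\]
\end{proof}

\subsection{Remaining Proofs}\label{sec:remaining}
\begin{proof}[Proof of Lemma~\ref{lem:loss}]
Lemma~\ref{lem:mono} gives $c(U-y)\leq c(U)$, so $d_y\leq1$. Collecting the terms that belong to each variable,
\[\sum_{y\in U}d_y=\sum_{x\in U}\Bigl[\gamma(x,U)+\sum_{y\in U-x}c(x,U-y)-m\,c(x,U)\Bigr].\]
If $g(x,U)\leq S$, then $c(x,U)=g(x,U)$ and the bracket is at most $0$ by~\eqref{eq:g}. Otherwise $x$ is one of the $\ell$ non-frozen variables, and the bracket is at most $1+(m-1)S-mS=1-S$.
\end{proof}

This completes the passage from the unique case to the general case. What follows is the critical clause tree argument of~\cite{ppsz}. It uses Harris's inequality~\cite{harris}: if a random subset $B$ of a finite set contains each element independently, and the events $A_1,\dots,A_j$ are preserved under enlarging $B$, then $\Pr[\bigcap_iA_i]\geq\prod_i\Pr[A_i]$.

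\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
Replacing $F$ by $F_U$, we may assume $U=V$. Let $x$ be frozen. For each set of variables $W\ni x$, flipping $\alpha$ on $W$ violates some clause; fix one and call it $C_W$. Since $\alpha$ satisfies $C_W$, this clause has a variable in $W$. So the set $N(W)$ of its variables outside $W$ has at most $k-1$ elements. A \emph{path of length $j$ from $W$} is a sequence $y_1,\dots,y_j$ with $y_i\in N(W\cup\{y_1,\dots,y_{i-1}\})$ for all $i$.

Fix a depth $h$ and put $s:=\sum_{j<h}(k-1)^j$. Let $G$ consist of the clauses $C_{\{x,y_1,\dots,y_j\}}$ for all paths of length $j<h$ from $\{x\}$, so that $|G|\leq s$. Let $B$ be the set of variables that precede $x$.

We claim that if $x$ is guessed, then some path of length $h$ from $\{x\}$ avoids $B$. Indeed, in this case some assignment $\beta$ satisfies $G$, agrees with $\alpha$ on $B$, and differs from $\alpha$ at $x$. Suppose we have a path of length $j<h$ such that $\beta$ differs from $\alpha$ on all of $W=\{x,y_1,\dots,y_j\}$. The clause $C_W$ is satisfied by $\beta$ but not by $\alpha$ flipped on $W$, so $\beta(y)\neq\alpha(y)$ for some $y\in N(W)$. This $y$ lies outside $B$ and extends the path. Starting from the empty path, we obtain the claim.

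Generate the order by giving the variables independent uniform times in $[0,1]$, and condition on $x$ having time $r$. Every other variable then lies in $B$ independently with probability $r$. Let $A_j(W)$ be the event that every path of length $j$ from $W$ meets $B$. This event is preserved under enlarging $B$ and depends only on variables outside $W$. For $j\geq1$,
\[A_j(W)=\bigcap_{y\in N(W)}\Bigl(\{y\in B\}\cup A_{j-1}(W\cup\{y\})\Bigr),\]
and the two events in each union are independent. Harris's inequality and induction give $\Pr[A_j(W)]\geq q_j(r)$, where
\[q_0(r):=0,\qquad q_j(r):=\bigl(r+(1-r)\,q_{j-1}(r)\bigr)^{k-1}.\]
By the claim, $g(x,V)\leq\int_0^1(1-q_h(r))\,dr$.

As $h\to\infty$, the values $q_h(r)$ increase to a fixed point $q(r)\leq1$ of this recursion. If $q(r)<1$, solving for $r$ gives $r=\rho(q(r))$, where
\[\rho(t):=\frac{t^{1/(k-1)}-t}{1-t}=1-\Bigl(\sum_{i=0}^{k-2}t^{i/(k-1)}\Bigr)^{-1}.\]
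Since $\rho$ is increasing, $q(r)<t<1$ implies $r\leq\rho(t)$. Therefore
\[\int_0^1(1-q(r))\,dr=\operatorname{area}\{(r,t):q(r)<t<1\}\leq\int_0^1\rho(t)\,dt=S_k.\]
By dominated convergence, some $h$ depending only on $k$ and $\epsilon$ gives $g(x,V)\leq S_k+\epsilon$.
\end{proof}

\subsection{Hertli's Variant}
Theorems~\ref{thm:3} to~\ref{thm:main} are now proved. We add that the argument also gives the finer statement of~\cite{hertli}, which concerns a variant that exhaustively sets $s$-implied variables before every step.

Call $W$ \emph{stable} if no variable is $s$-implied in $F_W$. By~\eqref{eq:mono}, unions of stable sets are stable, so every $U$ has a largest stable subset $U^\circ$. Again by~\eqref{eq:mono}, exhaustive inference on $F_U$ never sets a variable of $U^\circ$, so it ends at $F_{U^\circ}$. Since $(U^\circ-y)^\circ=(U-y)^\circ$, a run that follows $\alpha$ guesses $x$ exactly if $x\in(U_{\pi,x})^\circ$. Redefine $\gamma(x,U)$ as the indicator of $x\in U^\circ$. The new $\gamma$ satisfies~\eqref{eq:mono} and is at most the old one, so Theorem~\ref{thm:frozen} remains true. Nothing else about $\gamma$ was used, and Theorem~\ref{thm:compare} holds for the variant.

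Write $R_\alpha$, $g_\alpha$ and $c_\alpha$ to show the dependence on $\alpha$. Hertli's distribution on satisfying assignments is determined by the recursion $(m+\ell)R(U)=\sum_yR(U-y)$ of Lemma~\ref{lem:gain}, so it equals $R_\alpha(V)$. His cost of $F$ charges $S$ to each non-frozen variable and $\sum_\alpha R_\alpha(V)\,g_\alpha(x,V)$ to each frozen variable $x$. It is therefore at least $\sum_\alpha R_\alpha(V)\,c_\alpha(V)$. By Theorem~\ref{thm:compare} and convexity, the success probability is at least
\[\sum_\alpha R_\alpha(V)\,2^{-c_\alpha(V)}\geq2^{-\sum_\alpha R_\alpha(V)\,c_\alpha(V)},\]
which implies his bound of $2^{-\mathrm{cost}(F)}$.

\section{Conclusion}
PPSZ returns each satisfying assignment with at least $2^{-Sn}$ times the probability that the ideal algorithm does. Beyond the classical estimate for frozen variables, the proof needs only three recursions, monotonicity, and one tangent line. We have not tried to recover the lifting theorem of~\cite{ss}, which transfers improvements for the unique case to the general case.

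The proofs in~\cite{hertli,ss} require $S\geq1-\frac1{2\ln2}\approx0.279$, which is also what~\eqref{eq:S} says. In our proof this threshold is easy to lower. Redefine $c(x,U)$ to be exactly $S$ for non-frozen $x$, as in~\cite{hertli}. The proof of Lemma~\ref{lem:loss} goes through and now gives $d_y\leq1-S$ for non-frozen $y$. Only these $y$ contribute to the second sum in~\eqref{eq:split}. So~\eqref{eq:S} can be relaxed to $(1-S)\ln2\leq2^{S-1}$, which holds for $S\geq0.182$. We leave open how much further the threshold can be lowered.

\end{document}
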